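\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HH}[1]{$(\mathbf{H#1})$}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\Large\bf A Short Proof of the Large Deviation Principle for McKean--Vlasov Quasilinear Stochastic Evolution Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{140mm}
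{\bf Abstract.} We give a short direct proof of the theorem of Hong, Li and Liu on small noise large deviations for monotone McKean--Vlasov SPDEs. Both large deviation bounds are read off from one It\^o--Gronwall estimate under a change of measure. The compactness needed for the rate function is deduced from the lower bound by counting disjoint balls. The proof uses no weak convergence criterion, variational representation, time discretization or compact embedding. It also shows that the time H\"older continuity of the diffusion coefficient can be removed from the theorem.

\vspace{3mm}
{\bf Keywords:} McKean--Vlasov SPDE; Large deviation principle; Girsanov theorem; Metric entropy; Porous media equation; $p$-Laplace equation.
\end{minipage}
\end{center}

\section{Introduction}

A large deviation principle (LDP) measures the probabilities of rare events on an exponential scale. For a dynamical system with small noise, the theory of Freidlin and Wentzell \cite{FW} identifies the cost of a path as the least energy of a control which steers the noiseless system along it. The controlled system is called the skeleton equation. The first extensions to stochastic partial differential equations (SPDEs) relied on discretization and exponential estimates; see \cite{DaZa} for semilinear equations and \cite{RWW} for porous media equations.

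Most later work uses the weak convergence method, which rests on the variational representations of Bou\'e--Dupuis \cite{BoD} and Budhiraja--Dupuis \cite{BD}. In the form given by Matoussi, Sabbagh and Zhang \cite{MSZ}, it asks for two properties. The controlled stochastic equation must stay close to the skeleton equation, and weak convergence of controls must imply uniform convergence of skeleton solutions. For monotone equations the first property is an energy estimate. The second is a compactness statement and is the harder one. It was obtained under compactness assumptions in \cite{L,RZ} and by time discretization in \cite{CM}.

We are concerned here with the McKean--Vlasov equation
\begin{equation}\label{eq}
dX_t^\eps=A(t,X_t^\eps,\mathscr{L}_{X_t^\eps})\,dt+\sqrt{\eps}\,B(t,X_t^\eps,\mathscr{L}_{X_t^\eps})\,dW_t,\qquad X_0^\eps=x,
\end{equation}
whose coefficients depend on the law $\mathscr{L}_{X_t^\eps}$ of the solution. Such equations describe mean field limits of interacting particles. In finite dimensions their LDP was studied in \cite{HIP,DST}, and Liu, Song, Zhai and Zhang \cite{LSZZ} adapted the weak convergence criterion to them. Hong, Li and Liu \cite[Theorem 2.1]{HLL} used that criterion to prove the LDP for (\ref{eq}) on a Gelfand triple whose embedding need not be compact. They verified the second property by discretizing time, and for this they assumed that $B$ is H\"older continuous in $t$.

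Their result was extended to locally monotone coefficients in \cite{HHL}. For certain fractional equations on $\mathbb{R}^d$, the H\"older condition was removed by Chen and Wang \cite{CW} and by Wang, Chen and Wang \cite{WCW}, using tail estimates and local Sobolev compactness. For equations without distribution dependence on a triple of Hilbert spaces, Theewis and Veraar \cite{TV} avoid both time regularity and compact embeddings by means of maximal regularity and an approximation argument. All of these proofs invoke a weak convergence criterion and then establish compactness for the skeleton equation by a separate deterministic analysis.

The point of this paper is that no such analysis is needed. The energy estimate and Girsanov's theorem give a lower bound for the probability that $X^\eps$ lies in a $\delta$-ball around a skeleton solution, and this bound is uniform over controls of bounded energy. Now keep $\eps$ \emph{fixed}. Since the total probability is one, only boundedly many of these balls can be disjoint. Hence the skeleton solutions of bounded energy form a totally bounded set. The same estimate, applied to one well-chosen random control, gives the upper bound in a few lines, so the criterion is not needed either. We obtain the full theorem of \cite{HLL}, for $B$ merely measurable in time.

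The ingredients have the following origins. The energy estimate merges Lemma 3.2 and Theorem 3.1 of \cite{HLL}, and is proved again below. The closest general result is due to Salins \cite[Section 2]{Sal}. He showed by the variational representation that a uniform estimate of this kind implies the Freidlin--Wentzell bounds, with compactness of the level sets left as a separate condition. The lower bound by change of measure is classical \cite{FW}. Our control for the upper bound is a stopped F\"ollmer drift \cite{Fo}, the object which also underlies the variational representation; see \cite{BoD,Le}. Counting disjoint shifted balls is a familiar way to bound the metric entropy of a Cameron--Martin ball; see Kuelbs and Li \cite{KL}, and Salkeld \cite{Sk} for Gaussian rough paths. Weak limits are identified by Minty's argument \cite{Mi}. Our contribution is to apply the counting argument to the nonlinear skeleton equation, which we have not seen done before, and to reduce the whole proof to one estimate.

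Section 2 contains the setting, the standard results that we quote, and the theorem. The proof occupies Section 3, and Section 4 gives examples.

\section{Main Results}

\subsection{Mathematical framework}

Let $U$ and $H$ be separable Hilbert spaces, and let $V$ be a reflexive Banach space embedded continuously and densely in $H$, so that
$$V\subset H\cong H^*\subset V^*.$$
We write $\la\cdot,\cdot\ra$ both for the inner product of $H$ and for the duality between $V^*$ and $V$. The norm of the space $L_2(U,H)$ of Hilbert--Schmidt operators is $\|\cdot\|_2$. The space $\mathscr{P}_2(H)$ of probability measures $\mu$ on $H$ with $\mu(\|\cdot\|_H^2)<\infty$ carries the quadratic Wasserstein distance $\mathbb{W}_2$.

Fix $T>0$, $x\in H$, a cylindrical Wiener process $W$ in $U$ on a complete filtered probability space $(\Omega,\mathscr{F},(\mathscr{F}_t),\PP)$, and measurable maps
$$A:[0,T]\times V\times\mathscr{P}_2(H)\to V^*,\qquad B:[0,T]\times V\times\mathscr{P}_2(H)\to L_2(U,H).$$

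\begin{hypothesis}
For some $\alpha>1$ and $C,\theta>0$, with $\alpha'=\alpha/(\alpha-1)$, the following hold whenever $t\in[0,T]$, $u,v\in V$ and $\mu,\nu\in\mathscr{P}_2(H)$.
\begin{enumerate}
\item[\HH1] (Demicontinuity) $(u,\mu)\mapsto\la A(t,u,\mu),v\ra$ is continuous on $V\times\mathscr{P}_2(H)$.
\item[\HH2] (Coercivity)
$$2\la A(t,u,\mu),u\ra+\|B(t,u,\mu)\|_2^2\le C\big(1+\|u\|_H^2+\mu(\|\cdot\|_H^2)\big)-\theta\|u\|_V^\alpha.$$
\item[\HH3] (Monotonicity and Lipschitz continuity)
\begin{align*}
2\la A(t,u,\mu)-A(t,v,\nu),u-v\ra&\le C\big(\|u-v\|_H^2+\mathbb{W}_2(\mu,\nu)^2\big),\\
\|B(t,u,\mu)-B(t,v,\nu)\|_2^2&\le C\big(\|u-v\|_H^2+\mathbb{W}_2(\mu,\nu)^2\big).
\end{align*}
\item[\HH4] (Growth) $\|A(t,u,\mu)\|_{V^*}^{\alpha'}\le C\big(1+\|u\|_V^\alpha+\mu(\|\cdot\|_H^2)\big)$.
\end{enumerate}
\end{hypothesis}

By \HH3, $B$ extends to all $u\in H$ with the same Lipschitz bound. Condition \HH2 at $(u,\mu)=(0,\delta_0)$ gives $\|B(t,0,\delta_0)\|_2^2\le C$. Hence, with a larger constant,
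\begin{equation}\label{growth}
\|B(t,u,\mu)\|_2^2\le C\big(1+\|u\|_H^2+\mu(\|\cdot\|_H^2)\big).
\end{equation}

\begin{definition}
A solution of (\ref{eq}) is a continuous adapted $H$-valued process which belongs to $L^\alpha([0,T]\times\Omega;V)\cap L^2([0,T]\times\Omega;H)$ and almost surely satisfies the integral form of (\ref{eq}) in $V^*$ for all $t\in[0,T]$.
\end{definition}

As usual, a continuous adapted process $Y$ lying in $V$ almost everywhere is replaced inside integrals by $Y\mathbf{1}_{\{Y\in V\}}$. This version is progressively measurable in $V$, because $V$ is separable and its Borel sets are Borel in $H$. The statement of the LDP presupposes the following well-posedness result.

\begin{proposition}[{\cite[Theorem 2.1]{GHL}}]\label{wp}
Under \HH1--\HH4, for each $\eps\in[0,1]$ equation (\ref{eq}) has exactly one solution $X^\eps$, and $\EE\sup_{t\le T}\|X_t^\eps\|_H^2<\infty$.
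\end{proposition}

This holds in particular for the augmented filtration generated by $W$. By uniqueness we may, and do, take $(\mathscr{F}_t)$ to be that filtration. The solution $X^0$ is deterministic: almost all of its paths solve one and the same equation, which has at most one solution by \HH3.

We also quote three standard facts of stochastic calculus.

\begin{enumerate}
\item[(a)] \emph{It\^o's formula} (\cite[Theorem 2.1]{GS}, for the two spaces $V$ and $H$). Let $Y$ be a continuous adapted $H$-valued process with $dY=(a+g)\,dt+\Sigma\,dW$ in $V^*$, where $a,g,\Sigma$ are progressively measurable. Suppose that almost surely $Y\in L^\alpha(0,T;V)$, $a\in L^{\alpha'}(0,T;V^*)$ and $\|g\|_H,\|\Sigma\|_2\in L^2(0,T)$. Then
$$d\|Y\|_H^2=\big(2\la a+g,Y\ra+\|\Sigma\|_2^2\big)\,dt+2\la Y,\Sigma\,dW\ra.$$
\item[(b)] \emph{Girsanov's theorem} (\cite[Section 10.2]{DaZa}). Let $h$ be predictable, with $\int_0^T\|h_t\|_U^2dt$ bounded by a constant. Then $\exp\big(\int_0^T\la h_t,dW_t\ra_U-\frac12\int_0^T\|h_t\|_U^2dt\big)$ is the density of a probability measure under which $W-\int_0^\cdot h_t\,dt$ is a cylindrical Wiener process.
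\item[(c)] \emph{Martingale representation} (\cite[Section 2.2]{GM}). Every real square integrable martingale $D$ in the augmented filtration of $W$ has a version $D_t=\EE D_0+\int_0^t\la\zeta_s,dW_s\ra_U$, with $\zeta$ predictable and $\EE\int_0^T\|\zeta_t\|_U^2dt<\infty$.
\end{enumerate}

\subsection{Large deviation principle}

The path space is $E=C([0,T];H)$, with norm $\|u\|_E=\sup_{t\le T}\|u_t\|_H$.

\begin{definition}
A function $I:E\to[0,\infty]$ is a good rate function if $\{I\le r\}$ is compact for all $r<\infty$. The family $\{X^\eps\}$ satisfies the LDP with rate function $I$ if, for all open $G\subset E$ and all closed $F\subset E$,
$$\liminf_{\eps\to0}\eps\log\PP(X^\eps\in G)\ge-\inf_GI,\qquad
\limsup_{\eps\to0}\eps\log\PP(X^\eps\in F)\le-\inf_FI.$$
\end{definition}

Put $A^0(t,v)=A(t,v,\delta_{X^0_t})$ and $B^0(t,v)=B(t,v,\delta_{X^0_t})$. A solution of the skeleton equation with control $\phi\in L^2(0,T;U)$ is a path $u\in E\cap L^\alpha(0,T;V)$ such that
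\begin{equation}\label{sk}
u_t=x+\int_0^t\big(A^0(s,u_s)+B^0(s,u_s)\phi_s\big)\,ds,\qquad t\in[0,T].
\end{equation}

\begin{theorem}\label{main}
Assume \HH1--\HH4. For every $\phi\in L^2(0,T;U)$, equation (\ref{sk}) has a unique solution $\bar X^\phi$. As $\eps\to0$, the family $\{X^\eps\}$ satisfies the LDP on $C([0,T];H)$ with the good rate function
\begin{equation}\label{rate}
I(u)=\inf\Big\{\frac12\int_0^T\|\phi_t\|_U^2\,dt:\ \phi\in L^2(0,T;U),\ \bar X^\phi=u\Big\},\qquad\inf\emptyset=\infty.
\end{equation}
\end{theorem}

\begin{remark}
Theorem 2.1 of \cite{HLL} has the same conclusion and two more assumptions. One is the H\"older continuity of $B$ in time, called \HH5 there, which we never use. The other is $\int_0^T\|B(t,0,\delta_0)\|_2^2dt<\infty$, which follows from (\ref{growth}).
\end{remark}

Below, constants $C$ may change from line to line and depend only on $A$, $B$, $T$ and $x$. Constants $C_M$ and $c_M$ may also depend on $M$.

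\section{Proof of main result}

For $M>0$ let
$$S_M=\Big\{\phi\in L^2(0,T;U):\int_0^T\|\phi_t\|_U^2\,dt\le M\Big\}.$$
We give $S_M$ the weak topology, in which it is compact and metrizable. Let $K_M\subset E$ be the set of all solutions of (\ref{sk}) with control in $S_M$. We do not assume that every control has a solution; this is proved in Lemma \ref{compact}. After an a priori bound we prove the main estimate, and from it we deduce in turn the lower bound, compactness, and the upper bound.

\begin{lemma}\label{apriori}
Every $u\in K_M$ satisfies $\|u\|_E^2+\int_0^T\|u_t\|_V^\alpha dt\le C_M$. Two solutions of (\ref{sk}) whose controls agree on $[0,t]$ coincide on $[0,t]$.
\end{lemma}

\begin{proof}
We use the inequality
\begin{equation}\label{young}
2\la\Sigma\phi_s,z\ra\le\|\Sigma\|_2^2+\|\phi_s\|_U^2\|z\|_H^2,\qquad\Sigma\in L_2(U,H),\ z\in H.
\end{equation}
Since $X^0$ is bounded in $H$, (a) and \HH2 give
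$$\frac{d}{ds}\|u_s\|_H^2+\theta\|u_s\|_V^\alpha\le C+(C+\|\phi_s\|_U^2)\|u_s\|_H^2.$$
For the difference $z$ of the two solutions, (a) and \HH3 give $\frac{d}{ds}\|z_s\|_H^2\le(C+\|\phi_s\|_U^2)\|z_s\|_H^2$ on $[0,t]$. Gronwall's inequality proves both claims.
\end{proof}

An \emph{$M$-pair} $(\phi,u)$ consists of a predictable process $\phi$ with paths in $S_M$ and a continuous adapted process $u$ which solves (\ref{sk}) pathwise with control $\phi$. Deterministic pairs are allowed. Given an $M$-pair and $\eps\in(0,1]$, define by (b) a probability measure $\QQ$ equivalent to $\PP$:
$$\frac{d\QQ}{d\PP}=R:=\exp\Big(\frac1{\sqrt\eps}\int_0^T\la\phi_t,dW_t\ra_U-\frac1{2\eps}\int_0^T\|\phi_t\|_U^2\,dt\Big).$$

\begin{lemma}\label{key}
For each $M>0$ there is $c_M>0$ with the following property. If $\delta>0$ and
\begin{equation}\label{small}
0<\eps\le\min\{1,c_M\delta^2\},
\end{equation}
then for every $M$-pair $(\phi,u)$ the event
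$$\Omega_0=\Big\{\|X^\eps-u\|_E<\delta,\quad\Big|\eps\log R-\frac12\int_0^T\|\phi_t\|_U^2\,dt\Big|<\delta\Big\}$$
satisfies $\QQ(\Omega_0)>\frac12$.
\end{lemma}

\begin{proof}
Under $\QQ$, the process $\widetilde W=W-\eps^{-1/2}\int_0^\cdot\phi_t\,dt$ is a cylindrical Wiener process. Therefore
\begin{equation}\label{dens}
\EE_\QQ\Big|\eps\log R-\frac12\int_0^T\|\phi_t\|_U^2\,dt\Big|^2
=\eps\,\EE_\QQ\Big|\int_0^T\la\phi_t,d\widetilde W_t\ra_U\Big|^2\le M\eps.
\end{equation}

Let $\mu_t$ be the law of $X^\eps_t$ under $\PP$. It enters (\ref{eq}) as a deterministic parameter, which the change of measure does not affect. Put
$$w_t=\mathbb{W}_2(\mu_t,\delta_{X_t^0})^2=\EE_\PP\|X_t^\eps-X_t^0\|_H^2,\qquad B^\eps_t=B(t,X_t^\eps,\mu_t),\qquad Z=X^\eps-u.$$
Then $Z_0=0$ and
$$dZ_t=\big[A(t,X^\eps_t,\mu_t)-A^0(t,u_t)\big]dt+\big[B_t^\eps-B^0(t,u_t)\big]\phi_t\,dt+\sqrt\eps\,B_t^\eps\,d\widetilde W_t.$$
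By (\ref{growth}) and Lemma \ref{apriori}, $\|B^0(t,u_t)\|_2^2\le C_M$. So $\|B^\eps_t\|_2^2\le C(\|Z_t\|_H^2+w_t)+C_M$ by \HH3. Now (a), \HH3 and (\ref{young}) give
$$d\|Z_t\|_H^2\le\big[(C+\|\phi_t\|_U^2)\|Z_t\|_H^2+Cw_t+C_M\eps\big]dt+dN_t,$$
where $N$ is a continuous local $\QQ$-martingale. The first term in the bracket is removed by the integrating factor $\exp\big(-\int_0^t(C+\|\phi_s\|_U^2)ds\big)$, which lies in $[e^{-CT-M},1]$. By localization and Fatou's lemma,
\begin{equation}\label{stop}
\EE_\QQ\|Z_\tau\|_H^2\le C_M\Big(\eps+\int_0^tw_s\,ds\Big)\qquad\text{for every stopping time }\tau\le t.
\end{equation}

We apply (\ref{stop}) twice. For the pair $(0,X^0)$ and $\tau=t$ we have $\QQ=\PP$, and the left side is $w_t$. Since $w$ is bounded by Proposition \ref{wp}, Gronwall's inequality gives $w_t\le C_M\eps$. For the given pair we then take $\tau=\inf\{t:\|Z_t\|_H\ge\delta\}\wedge T$ and obtain
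$$\delta^2\,\QQ(\|Z\|_E\ge\delta)\le\EE_\QQ\|Z_\tau\|_H^2\le C_M\eps.$$
Together with (\ref{dens}) and Chebyshev's inequality, this yields $\QQ(\Omega_0^c)\le(C_M+M)\eps/\delta^2$. Take $c_M=\frac13(C_M+M)^{-1}$.
\end{proof}

\begin{theorem}[Lower bound]\label{lower}
If (\ref{small}) holds, then for every $u\in K_M$,
$$\PP(\|X^\eps-u\|_E<\delta)\ge\tfrac12\,e^{-(M/2+\delta)/\eps}.$$
\end{theorem}

\begin{proof}
Apply Lemma \ref{key} to $u$ and a control $\phi\in S_M$ for $u$. On $\Omega_0$ we have $\|X^\eps-u\|_E<\delta$ and $R\le e^{(M/2+\delta)/\eps}$. The claim follows from $\PP(\Omega_0)=\EE_\QQ[R^{-1}\mathbf{1}_{\Omega_0}]$.
\end{proof}

The right side of this bound does not depend on $u$. This is the source of compactness.

\begin{lemma}\label{compact}
Equation (\ref{sk}) has a unique solution $\bar X^\phi$ for each $\phi\in S_M$. The map $\phi\mapsto\bar X^\phi$ is continuous from $S_M$ to $E$, and $K_M$ is compact.
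\end{lemma}

\begin{proof}
\emph{Step 1: $K_M$ is totally bounded.} Given $\delta>0$, fix one $\eps$ satisfying (\ref{small}). If $u^1,\dots,u^n\in K_M$ have mutual distances at least $2\delta$, then the events $\{\|X^\eps-u^i\|_E<\delta\}$ are disjoint. Theorem \ref{lower} gives
$$n\le2e^{(M/2+\delta)/\eps}.$$
So there is a finite maximal family of this kind, and the $2\delta$-balls around its members cover $K_M$.

\emph{Step 2: the set $\mathcal{G}_M=\{(\phi,u)\in S_M\times E: u\text{ solves (\ref{sk}) with control }\phi\}$ is compact.} By Step 1 it suffices to show that $\mathcal{G}_M$ is closed, and this is Minty's argument. Let $(\phi^n,u^n)\in\mathcal{G}_M$ converge to $(\phi,u)$. By \HH3, $B^0(\cdot,u^n)$ converges uniformly to the bounded function $B^0(\cdot,u)$. Hence $g^n:=B^0(\cdot,u^n)\phi^n$ converges weakly in $L^2(0,T;H)$ to $g:=B^0(\cdot,u)\phi$. By Lemma \ref{apriori} and \HH4, along a subsequence,
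$$u^n\rightharpoonup u\ \text{ in }L^\alpha(0,T;V),\qquad a^n:=A^0(\cdot,u^n)\rightharpoonup a\ \text{ in }L^{\alpha'}(0,T;V^*).$$
Thus $u_t=x+\int_0^t(a_s+g_s)ds$, and it remains to identify $a$. By (a), applied to $u^n$ and to $u$,
$$2\int_0^T\la a^n_t,u^n_t\ra dt=\|u_T^n\|_H^2-\|x\|_H^2-2\int_0^T\la g^n_t,u^n_t\ra dt\ \longrightarrow\ 2\int_0^T\la a_t,u_t\ra dt.$$
Let $v=u-\lambda h$, where $h\in L^\infty(0,T;V)$ and $0<\lambda<1$. We can now pass to the limit in the inequality $\int_0^T\la a^n_t-A^0(t,v_t),u^n_t-v_t\ra dt\le C\int_0^T\|u_t^n-v_t\|_H^2dt$ given by \HH3. After division by $\lambda$ we get
$$\int_0^T\la a_t-A^0(t,u_t-\lambda h_t),h_t\ra\,dt\le C\lambda\int_0^T\|h_t\|_H^2\,dt.$$
Let $\lambda\to0$, using \HH1, \HH4 and dominated convergence. Since $h$ is arbitrary, $a=A^0(\cdot,u)$. So $(\phi,u)\in\mathcal{G}_M$.

\emph{Step 3: every $\phi\in S_M$ has a solution.} By Step 2 the controls that have a solution form a closed subset of $S_M$. Bounded controls are dense in $S_M$, so we may assume that $\phi$ is bounded. Choose a Lipschitz function $\chi:H\to[0,1]$ with bounded support which equals $1$ on the ball $\{\|v\|_H^2\le C_M\}$ of Lemma \ref{apriori}. The map $v\mapsto\chi(v)B^0(t,v)\phi_t$ is bounded and Lipschitz on $H$, uniformly in $t$. Its sum with $A^0$ therefore satisfies \HH1--\HH4 with zero diffusion coefficient. Proposition \ref{wp} gives a solution $u$ for this drift, that is, a solution of (\ref{sk}) with control $\chi(u)\phi\in S_M$. By Lemma \ref{apriori}, $\chi(u)\equiv1$, so the control is $\phi$.

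Uniqueness was shown in Lemma \ref{apriori}. The map $\phi\mapsto\bar X^\phi$ has the compact graph $\mathcal{G}_M$, so it is continuous and its image $K_M$ is compact.
\end{proof}

\begin{theorem}[Upper bound]\label{upper}
If (\ref{small}) holds, then
$$\PP\big(\dist(X^\eps,K_M)\ge\delta\big)\le e^{-(M/2-\delta)/\eps}.$$
\end{theorem}

\begin{proof}
Let $\Gamma$ be the event on the left. We may assume that $p=\PP(\Gamma)>0$. The martingale
$$D_t=\frac12+\frac1{2p}\,\PP(\Gamma\mid\mathscr{F}_t)$$
starts at $1$, takes values in $[\frac12,\frac1p]$, and has $D_T=\frac12$ outside $\Gamma$. By (c), and since $D\ge\frac12$, we can write $dD_t=\eps^{-1/2}D_t\la\psi_t,dW_t\ra_U$ with $\psi$ predictable and square integrable. Put
$$\sigma=\inf\Big\{t:\int_0^t\|\psi_s\|_U^2\,ds\ge M\Big\}\wedge T,\qquad\phi=\psi\mathbf{1}_{[0,\sigma]},\qquad u=\bar X^\phi.$$
By Lemmas \ref{apriori} and \ref{compact}, $u_t$ is a continuous function of the $\mathscr{F}_t$-measurable random element $\phi\mathbf{1}_{[0,t]}$ of $S_M$. So $u$ is adapted and $(\phi,u)$ is an $M$-pair. Its density is $R=D_\sigma$, because $D$ is the stochastic exponential of $\eps^{-1/2}\int\la\psi,dW\ra_U$.

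Apply Lemma \ref{key} to this pair. Since $u$ takes values in $K_M$, the event $\Omega_0$ is disjoint from $\Gamma$. Hence $R=\frac12$ on $\Omega_0\cap\{\sigma=T\}$, and this event has $\QQ$-probability at most $\frac12$. As $\QQ(\Omega_0)>\frac12$, the event $\Omega_0\cap\{\sigma<T\}$ has positive probability. On it we have $\int_0^T\|\phi_t\|_U^2dt=M$, and therefore
\[
\frac M2-\delta<\eps\log R\le\eps\log\frac1p.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Lemma \ref{compact}, the skeleton equation is well posed and each level set $\{I\le r\}=\bigcap_{M>2r}K_M$, $r\ge0$, is compact.

Let $G$ be open, let $u\in G$ with $I(u)<\infty$, and let $M>2I(u)$. Then $u\in K_M$, and $G$ contains the $\delta$-ball around $u$ for all small $\delta$. Theorem \ref{lower} gives
$$\liminf_{\eps\to0}\eps\log\PP(X^\eps\in G)\ge-M/2-\delta.$$
Let $\delta\downarrow0$ and $M\downarrow2I(u)$, and take the supremum over $u$.

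Let $F$ be closed. We may assume $\inf_FI>0$. If $0<M<2\inf_FI$, then $F$ is disjoint from the compact set $K_M$, so $\dist(F,K_M)\ge\delta$ for all small $\delta$. Theorem \ref{upper} gives
$$\limsup_{\eps\to0}\eps\log\PP(X^\eps\in F)\le-M/2+\delta.$$
Let $\delta\downarrow0$ and $M\uparrow2\inf_FI$.
\end{proof}

\section{Application to examples}

The applications in \cite[Section 4]{HLL} now hold without time regularity of the noise coefficient. We record model cases. Let $\Lambda\subset\mathbb{R}^d$ be a smooth bounded domain. Let $f$ and $B$ be measurable maps on $[0,T]\times H\times\mathscr{P}_2(H)$ with values in $H$ and $L_2(U,H)$ respectively. Assume that, uniformly in $t$, both are Lipschitz in $(u,\mu)$ and bounded at $(0,\delta_0)$.

Suppose that $\alpha\ge2$ and that $\bar A:V\to V^*$ is continuous, with
\begin{equation}\label{model}
\la\bar A(u)-\bar A(v),u-v\ra\le0,\qquad\la\bar A(u),u\ra=-\|u\|_V^\alpha,\qquad\|\bar A(u)\|_{V^*}\le\|u\|_V^{\alpha-1}.
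\end{equation}
Then $A=\bar A+f$ and $B$ satisfy \HH1--\HH3 by Young's inequality. They satisfy \HH4 because $\alpha'\le2\le\alpha$ and $f$ has linear growth.

\subsection{McKean--Vlasov stochastic porous media equation}

Let $r\ge2$, $V=L^r(\Lambda)$ and $H=(W_0^{1,2}(\Lambda))^*$. The operator $\bar A(u)=\Delta(|u|^{r-2}u)$ acts by $\la\bar A(u),v\ra=-\int_\Lambda|u|^{r-2}uv\,d\xi$ (see \cite[Section 4.1]{LR}), so (\ref{model}) holds with $\alpha=r$. By Theorem \ref{main}, the solutions of
$$dX^\eps_t=\big[\Delta(|X^\eps_t|^{r-2}X^\eps_t)+f(t,X^\eps_t,\mathscr{L}_{X^\eps_t})\big]dt+\sqrt\eps\,B(t,X^\eps_t,\mathscr{L}_{X^\eps_t})\,dW_t$$
starting from $x\in H$ satisfy the LDP on $C([0,T];H)$ with the good rate function (\ref{rate}).

\subsection{McKean--Vlasov stochastic $p$-Laplace equation}

Let $p\ge2$, $H=L^2(\Lambda)$ and $V=W_0^{1,p}(\Lambda)$ with the norm $\|\nabla u\|_{L^p}$. The operator $\bar A(u)=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ satisfies (\ref{model}) with $\alpha=p$. So the same conclusion holds for
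$$dX^\eps_t=\big[\operatorname{div}(|\nabla X^\eps_t|^{p-2}\nabla X^\eps_t)+f(t,X^\eps_t,\mathscr{L}_{X^\eps_t})\big]dt+\sqrt\eps\,B(t,X^\eps_t,\mathscr{L}_{X^\eps_t})\,dW_t.$$

\subsection{McKean--Vlasov stochastic differential equations}

Let $U=V=H=\mathbb{R}^d$, and let $B$ be as above. Suppose that $A$ is measurable, is continuous in $(u,\mu)$, satisfies the first inequality of \HH3, and obeys $|A(t,u,\mu)|^2\le C(1+|u|^2+\mu(|\cdot|^2))$. Then \HH1--\HH4 hold with $\alpha=2$, and Theorem \ref{main} gives the LDP for (\ref{eq}) on $C([0,T];\mathbb{R}^d)$.

\begin{thebibliography}{99}

\bibitem{BoD} M. Bou\'e, P. Dupuis, \emph{A variational representation for certain functionals of Brownian motion}, Ann. Probab. \textbf{26} (1998), 1641--1659.

\bibitem{BD} A. Budhiraja, P. Dupuis, \emph{A variational representation for positive functionals of infinite dimensional Brownian motion}, Probab. Math. Statist. \textbf{20} (2000), 39--61.

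\bibitem{CW} Z. Chen, B. Wang, \emph{Well-posedness and large deviations of fractional McKean--Vlasov stochastic reaction-diffusion equations on unbounded domains}, arXiv:2406.10694.

\bibitem{CM} I. Chueshov, A. Millet, \emph{Stochastic 2D hydrodynamical type systems: well posedness and large deviations}, Appl. Math. Optim. \textbf{61} (2010), 379--420.

\bibitem{DaZa} G. Da Prato, J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{DST} G. Dos Reis, W. Salkeld, J. Tugaut, \emph{Freidlin--Wentzell LDP in path space for McKean--Vlasov equations and the functional iterated logarithm law}, Ann. Appl. Probab. \textbf{29} (2019), 1487--1540.

\bibitem{Fo} H. F\"ollmer, \emph{An entropy approach to the time reversal of diffusion processes}, in: Stochastic Differential Systems, Lecture Notes in Control and Inform. Sci. \textbf{69}, Springer, 1985, 156--163.

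\bibitem{FW} M.I. Freidlin, A.D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, Springer, 1984.

\bibitem{GHL} J. Gao, W. Hong, W. Liu, \emph{Distribution dependent stochastic porous media equations}, Stoch. Dyn. \textbf{22} (2022); arXiv:2103.10135.

\bibitem{GM} L. Gawarecki, V. Mandrekar, \emph{Stochastic Differential Equations in Infinite Dimensions}, Springer, 2011.

\bibitem{GS} I. Gy\"ongy, D. \v{S}i\v{s}ka, \emph{It\^o formula for processes taking values in intersection of finitely many Banach spaces}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{5} (2017), 428--455.

\bibitem{HIP} S. Herrmann, P. Imkeller, D. Peithmann, \emph{Large deviations and a Kramers' type law for self-stabilizing diffusions}, Ann. Appl. Probab. \textbf{18} (2008), 1379--1423.

\bibitem{HHL} W. Hong, S. Hu, W. Liu, \emph{McKean--Vlasov SDE and SPDE with locally monotone coefficients}, arXiv:2205.04043.

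\bibitem{HLL} W. Hong, S. Li, W. Liu, \emph{Large deviation principle for McKean--Vlasov quasilinear stochastic evolution equations}, Appl. Math. Optim. \textbf{84} (2021), S1119--S1147.

\bibitem{KL} J. Kuelbs, W.V. Li, \emph{Metric entropy and the small ball problem for Gaussian measures}, J. Funct. Anal. \textbf{116} (1993), 133--157.

\bibitem{Le} J. Lehec, \emph{Representation formula for the entropy and functional inequalities}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{49} (2013), 885--899.

\bibitem{L} W. Liu, \emph{Large deviations for stochastic evolution equations with small multiplicative noise}, Appl. Math. Optim. \textbf{61} (2010), 27--56.

\bibitem{LR} W. Liu, M. R\"ockner, \emph{Stochastic Partial Differential Equations: An Introduction}, Springer, 2015.

\bibitem{LSZZ} W. Liu, Y. Song, J. Zhai, T. Zhang, \emph{Large and moderate deviation principles for McKean--Vlasov SDEs with jumps}, Potential Anal. \textbf{59} (2023), 1141--1190.

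\bibitem{MSZ} A. Matoussi, W. Sabbagh, T. Zhang, \emph{Large deviation principles of obstacle problems for quasilinear stochastic PDEs}, Appl. Math. Optim. \textbf{83} (2021), 849--879.

\bibitem{Mi} G.J. Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke Math. J. \textbf{29} (1962), 341--346.

\bibitem{RZ} J. Ren, X. Zhang, \emph{Freidlin--Wentzell's large deviations for stochastic evolution equations}, J. Funct. Anal. \textbf{254} (2008), 3148--3172.

\bibitem{RWW} M. R\"ockner, F.-Y. Wang, L. Wu, \emph{Large deviations for stochastic generalized porous media equations}, Stochastic Process. Appl. \textbf{116} (2006), 1677--1689.

\bibitem{Sal} M. Salins, \emph{Equivalences and counterexamples between several definitions of the uniform large deviations principle}, Probab. Surv. \textbf{16} (2019), 99--142.

\bibitem{Sk} W. Salkeld, \emph{Small ball probabilities, metric entropy and Gaussian rough paths}, arXiv:2002.06447.

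\bibitem{TV} E. Theewis, M. Veraar, \emph{Large deviations for stochastic evolution equations in the critical variational setting}, arXiv:2402.16622.

\bibitem{WCW} R. Wang, Z. Chen, B. Wang, \emph{Uniform large deviations of McKean--Vlasov stochastic fractional $(\alpha,p)$-Laplacian equations driven by superlinear noise on $\mathbb{R}^d$}, arXiv:2607.21862.

\end{thebibliography}
\end{document}
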